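\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bool}{\{0,1\}}
\newcommand{\FNP}{\mathsf{FNP}}
\newcommand{\NTIME}{\mathsf{NTIME}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Enc}{\mathrm{Enc}}

\title{Rigid Matrices Without PCPs\\
{\Large\em or: Covering a Witness One Patch at a Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the rigidity theorem of Bhangale, Harsha, Paradise and Tal [FOCS, 2020; SICOMP, 2024]:
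\begin{itemize}
\item For some constants $\delta,\gamma>0$, an $\FNP$-machine given $1^N$ produces, for infinitely many $N$, an $N\times N$ matrix over $\F_2$ whose rank cannot be brought down to $2^{\gamma\log N/\log\log N}$ by changing $\delta N^2$ entries.
\end{itemize}
The original proof constructs short, smooth and rectangular PCPs. Ours uses no PCP and no local test. We start from an ordinary witness and repeatedly hash the part of it that is not yet described into a smaller matrix. If an encoding of that matrix is not rigid, then low-rank matrices describe a noticeable fraction of the remaining part \emph{exactly}. If this keeps happening, the whole witness gets a description that can be checked faster than the non-deterministic time hierarchy allows.
\end{abstract}

\section{Introduction}

A matrix over $\F_2$ is \emph{$(\Delta,\rho)$-rigid} if it differs from every matrix of rank at most $\rho$ in more than $\Delta$ entries. Sufficiently explicit and sufficiently rigid matrices would give lower bounds for linear circuits, by Valiant~\cite{Val77}, and in communication complexity, by Razborov~\cite{Raz89}. Polynomial-time constructions remain far from either goal. For $N\times N$ matrices and $\Delta=\Omega(N^2)$, they passed rank $O(\log N)$ only recently, beginning with a result of Alman~\cite{Alm26} over $\F_3$.

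Non-determinism helps a great deal. Alman and Chen~\cite{AC19} used it to reach rank $2^{(\log N)^{1/4-\varepsilon}}$, and Bhangale, Harsha, Paradise and Tal then proved the following.

\begin{theorem}[{\cite[Theorem 1.2]{BHPT}}]\label{thm:main}
There are constants $\delta,\gamma>0$ and a non-deterministic polynomial-time machine (an $\FNP$-machine) with the following property. For infinitely many $N$, the machine has an accepting path on input $1^N$, and every accepting path outputs an $N\times N$ matrix that is $(\delta N^2,\,2^{\gamma\log N/\log\log N})$-rigid.
\end{theorem}

Their matrices are probabilistically checkable proofs (PCPs) for a hard language. Most of their paper is spent building a PCP that is at once short, efficient, smooth and rectangular.

\subsection{Our results}

We prove Theorem~\ref{thm:main} as stated, without PCPs. We import four classical results:
\begin{enumerate}
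\item the non-deterministic time hierarchy for unary languages~\cite{Zak83};
\item the simulation of random access by non-deterministic Turing machines~\cite{GS89};
\item Bene\v{s} routing on the hypercube~\cite{Ben65};
\item Coppersmith's rectangular matrix multiplication~\cite{Cop82}.
\end{enumerate}
Each is stated where it is used, and everything else is proved here. We do not reprove the existence of rectangular PCPs, which is a result of independent interest in~\cite{BHPT}.

\subsection{Patchworks}

We view a witness of length $2^n\cdot\poly(n)$ as a $K\times K$ \emph{table} whose cells hold words of $\poly(n)$ bits. The words are long enough that there are only $K^2\approx2^n/n^C$ cells, for a large constant $C$. An algorithm with time $2^n/n$ cannot read such a table, but it can afford to guess a few bits about each cell.

Call a table \emph{simple} if each bit position, viewed as a $K\times K$ matrix, is the entrywise majority of $O(\log n)$ matrices of low rank. Call a table $w$ a \emph{patchwork} if there are $O(n^2)$ simple tables such that, at every cell, one of them holds exactly the same word as $w$. A patchwork is specified by the low-rank matrices together with $O(\log n)$ bits per cell, which say which simple table to use there.

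This description has no errors, so there is no need for a verifier that tolerates errors. We check \emph{every} constraint on the witness, using the counting method of Chan and Williams~\cite{CW16}. That method spends a fixed polynomial in $n$ per cell, whatever the value of $C$. For large $C$ the check is too fast for the time hierarchy. Hence, for a hard language, infinitely many yes-instances have no patchwork witness.

\subsection{Patchworks and rigid matrices}

Now try to turn a witness into a patchwork by adding simple tables one at a time. Let $Z$ be the set of cells that are still uncovered. Approximating the whole witness again is useless, since all the errors may fall in $Z$. So we \emph{fold} the table: we drop some rows and hash the columns into buckets, so that an $\Omega(1/n)$ fraction of $Z$ fills at least half of a smaller table. We then encode each word of the smaller table with a linear code that can be decoded with constantly many queries. The result is a matrix over $\F_2$.

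Suppose this matrix is close to one of low rank. Undoing the hash copies columns, and decoding adds columns, so neither raises the rank. A majority of $O(\log n)$ decodings is therefore a simple table, and it covers an $\Omega(1/n)$ fraction of $Z$. After $O(n^2)$ such rounds the witness would be a patchwork. So the process gets stuck in some round, and the matrix of that round is rigid. Our machine assigns a separate input length $N$ to each round.

\paragraph{Comparison with the construction of Bhangale et al.}
The proof in~\cite{BHPT} analyzes the query pattern of the robust PCP of Ben-Sasson et al.~\cite{BGHSV}, reduces its alphabet, makes its predicate oblivious to the randomness, composes it with Mie's PCP of proximity~\cite{Mie09}, and smooths the result with samplers. A strengthened form of rectangularity has to be carried through these steps. We replace all of this, including the two imported PCPs, by a Cook--Levin-style reduction (Lemma~\ref{lem:csp}) and two averaging arguments (Claims~\ref{clm:fold} and~\ref{clm:round}). The hierarchy theorem and the counting method are common to both proofs.

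\subsection{Related Work}

\paragraph{Lower bounds from algorithms.}
The plan of guessing a compressed witness and contradicting the hierarchy theorem is due to Williams~\cite{Wil13}, and Alman and Chen~\cite{AC19} brought it to rigidity. From~\cite{BHPT} we take two further ideas: that constraints should act on rows and columns separately, and that a predicate of low-rank matrices should be handled through its Fourier expansion. Later work obtained rigidity for almost all $N$~\cite{CLW20}, relative distance approaching $1/2$~\cite{HV20,CL21}, and algorithms for range avoidance~\cite{RSW22,CHLR23}. These works also rely on PCPs, and we do not recover their extensions. We know of no earlier proof of Theorem~\ref{thm:main} that avoids PCPs.

\paragraph{Codes and routing.}
Locally decodable codes were applied to rigidity in~\cite{DGW19,AC19}. Our code is a tensor power of the Hadamard code, as in the cube scheme of Chor, Goldreich, Kushilevitz and Sudan~\cite{CGKS98}. Amireddy et al.~\cite{ABSSW26} apply a similar multilinear encoding to short words in their simplified proof of the PCP theorem. That proof is for PCPs of polynomial length, whereas the argument of~\cite{BHPT} needs quasilinear length. Lemma~\ref{lem:csp} is a version of the standard reduction by sorting and routing~\cite{GS89,PS94}.

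\paragraph{Iteration.}
Alman and Chen already use non-rigidity more than once, in a bootstrapping argument. Concentrating on the inputs that are not yet handled is familiar from boosting and the hard-core lemma~\cite{Imp95}. Spreading the stages of an argument over input lengths is familiar from iterated win-win arguments~\cite{CLORS23}. What we believe to be new is the use of folding to obtain an exact, cell-by-cell description of a witness.

\subsection{Organization}

\begin{description}
\item[Definitions (Section~\ref{sec:defs}).] We define patchworks and the constraint systems that we use.
\item[The rigid matrices (Section~\ref{sec:rigid}).] We derive Theorem~\ref{thm:main} from satisfiable constraint systems that have no patchwork solution.
\item[The constraint systems (Sections~\ref{sec:eval}--\ref{sec:final}).] Section~\ref{sec:eval} gives the fast check, Section~\ref{sec:csp} gives the reduction from $\NTIME(2^n)$, and Section~\ref{sec:final} combines them with the hierarchy theorem.
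\end{description}

\section{Patchworks and hypercube CSPs: definitions}\label{sec:defs}

\paragraph{Notation.}
Logarithms are to base $2$, rank is over $\F_2$, and $e_s$ is the $s$-th unit vector. Ties in a majority go to $0$. The class $\NTIME(T)$ refers to multitape Turing machines running in time $O(T)$.

\begin{definition}[tables and patchworks]
Let $K=2^\kappa$. A \emph{cell} is a point $v=(i,j)$ of $\bool^{2\kappa}$, with \emph{row} $i\in\bool^\kappa$ and \emph{column} $j\in\bool^\kappa$. A \emph{table} of side $K$ and word length $m$ is a map $w\colon\bool^{2\kappa}\to\bool^m$. Its $m$ coordinate functions are $K\times K$ matrices, called its \emph{layers}.
\begin{itemize}
\item A table is \emph{$(k,\rho)$-simple} if each layer is the entrywise majority of $k$ matrices of rank at most $\rho$. An algorithm receives or guesses such a table in factored form, with each of these matrices written as a $K\times\rho$ matrix times a $\rho\times K$ matrix.
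\item A table $A$ \emph{covers} the cell $v$ of $w$ if $A(v)=w(v)$.
\item A table $w$ is a \emph{$(t,k,\rho)$-patchwork} if there is a collection of at most $t$ tables, each $(k,\rho)$-simple, that together cover all its cells.
\end{itemize}
\end{definition}

\begin{definition}[hypercube CSP]
A \emph{hypercube CSP} $\Phi$ of dimension $d$ and word length $m$ is a list of 3CNF formulas $\psi_1,\dots,\psi_d$ on $2m$ variables. Its \emph{size} is $m$ plus the total number of clauses. A \emph{solution} is a map $w\colon\bool^d\to\bool^m$ such that
\[
\psi_s\bigl(w(v),\,w(v\oplus e_s)\bigr)=1\qquad\text{for all $v\in\bool^d$ and $s\in[d]$.}
\]
When $d$ is even, solutions are tables. We then call $\Phi$ \emph{$(t,k,\rho)$-patchwork-free} if it has a solution, but no solution is a $(t,k,\rho)$-patchwork.
\end{definition}

\paragraph{Parameters.}
Our CSPs have size at most $n^c$ for an integer constant $c\ge1$. Given $c$ and $n$, we always take
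\begin{equation}\label{eq:params}
t=8n^2,\qquad k=(2c+2)\lceil\log n\rceil,\qquad \rho=2^{\lfloor n/(160k)\rfloor}.
\end{equation}
The terms ``simple'', ``patchwork'' and ``patchwork-free'' refer to these values. Throughout, $n$ is at least a sufficiently large constant.

\section{From patchwork-free CSPs to rigid matrices}\label{sec:rigid}

\begin{lemma}\label{lem:rigid}
Suppose that a polynomial-time algorithm maps $1^n$ to a hypercube CSP $\Phi_n$ of even dimension at most $n$ and size at most $n^c$, and that $\Phi_n$ is patchwork-free for infinitely many $n$. Then Theorem~\ref{thm:main} holds with $\delta=2^{-c-7}$.
\end{lemma}

We first analyze a single round. Fix a table $w$ of side $K=2^\kappa\le2^{n/2}$ and word length $m\le n^c$, and a non-empty set $Z$ of cells.

\subsection{Folding}

\begin{definition}[folding]
A \emph{folding} of $Z$ consists of a set $I$ of rows, a number $q\in[K]$, a map $h$ from the columns to $[q]$, and a subset $F\subseteq Z$, such that $(i,j)\mapsto(i,h(j))$ maps $F$ injectively into $I\times[q]$ and
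\[
|F|\;\ge\;\frac{|I|\,q}{2}\;\ge\;\frac{|Z|}{2n}.
\]
\end{definition}

\begin{claim}\label{clm:fold}
Every non-empty set $Z$ of cells has a folding.
\end{claim}

\begin{proof}
For $q\in\{1,2,4,\dots,K\}$, let $I_q$ be the set of rows that contain at least $q$ cells of $Z$. The powers of two not exceeding a positive integer add up to at least that integer. Applying this to each row gives $\sum_q q|I_q|\ge|Z|$. The sum has $\kappa+1\le n$ terms, so we can fix $q$ and $I=I_q$ with $|I|q\ge|Z|/n$.

Choose $h$ uniformly at random. A given pair in $I\times[q]$ is the image of no cell of $Z$ with probability at most $(1-1/q)^q<1/2$. So for some $h$, at least half of the pairs have a preimage in $Z$. Let $F$ consist of one preimage of each such pair.
\end{proof}

\subsection{The matrix of a folding}

Since $m\le n^c$, we can name the $m$ bit positions by distinct tuples $a=(a_1,\dots,a_c)\in[n]^c$. Encode a word $z\in\F_2^m$ by the $2^{cn}$ values of the multilinear form
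\[
\Enc_z(x)=\sum_a z_a\,x_1(a_1)\cdots x_c(a_c),\qquad x=(x_1,\dots,x_c)\in(\F_2^n)^c.
\]
For $\sigma\in\bool^c$, put $e_{a,\sigma}=(\sigma_1e_{a_1},\dots,\sigma_ce_{a_c})$. Linearity in each of the $c$ arguments gives, for every $x$,
\begin{equation}\label{eq:decode}
\sum_{\sigma\in\bool^c}\Enc_z(x+e_{a,\sigma})=\Enc_z(e_{a_1},\dots,e_{a_c})=z_a .
\end{equation}

Given a folding of $Z$, define a matrix $Y$ with rows indexed by $I$ and columns indexed by $[q]\times(\F_2^n)^c$. Set
\[
Y\bigl(i,(h(j),x)\bigr)=\Enc_{w(i,j)}(x)\qquad\text{for all $(i,j)\in F$ and all $x$,}
\]
and set the other entries to $0$. Thus $Y$ consists of $|I|q$ \emph{blocks} of $2^{cn}$ entries each, and every cell of $F$ has a block of its own.

For $N\ge2^{(c+1)n}$, both dimensions of $Y$ are at most $N$. Let $Y_N$ be the $N\times N$ matrix obtained by laying out as many whole copies of $Y$ as fit in a grid, and padding with zeros. The grid spans at least half of the rows and half of the columns, so the copies occupy at least $N^2/4$ entries.

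\begin{claim}\label{clm:round}
Let $\delta=2^{-c-7}$. If $Y_N$ is not $(\delta N^2,\rho)$-rigid, then some simple table covers at least $|Z|/(8n)$ of the cells of $w$ that lie in $Z$.
\end{claim}

\begin{proof}
Take a matrix of rank at most $\rho$ within distance $\delta N^2$ of $Y_N$, and restrict it to the copy of $Y$ on which it makes the fewest errors. This gives a matrix $B$ of rank at most $\rho$ that differs from $Y$ in at most a $4\delta$ fraction of the entries. At least half of the blocks belong to cells of $F$, so the average error rate over those blocks is at most $8\delta$. Call a cell of $F$ \emph{good} if the error rate in its block is at most $16\delta=2^{-c}/8$. By Markov's inequality, at least $|F|/2$ cells are good.

For each bit position $a$ and each $x$, define a $K\times K$ matrix over $\F_2$ by
\[
M_{a,x}(i,j)=\sum_{\sigma\in\bool^c}B\bigl(i,(h(j),\,x+e_{a,\sigma})\bigr)\qquad\text{for $i\in I$,}
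\]
with zero rows outside $I$. On the rows $I$, every column of $M_{a,x}$ is a sum of columns of $B$. Hence $M_{a,x}$ has rank at most $\rho$.

Let $v$ be a good cell and let $x$ be uniformly random. Each of the $2^c$ points $x+e_{a,\sigma}$ is uniform. By~\eqref{eq:decode} and a union bound, $M_{a,x}(v)\ne w(v)_a$ with probability at most $1/8$.

Now draw $x^{(1)},\dots,x^{(k)}$ independently, and let $A$ be the simple table whose layer $a$ is the majority of $M_{a,x^{(1)}},\dots,M_{a,x^{(k)}}$. A wrong majority needs at least $k/2$ wrong votes, so for a good cell $v$,
\[
\Pr[A(v)\ne w(v)]\;\le\; m\cdot2^k\cdot8^{-k/2}\;\le\; n^c\cdot 2^{-k/2}\;\le\;\frac12 .
\]
Some choice of $A$ therefore covers at least half of the good cells, that is, at least $|F|/4\ge|Z|/(8n)$ cells of $Z$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rigid}}

\begin{proof}
Let $K$ be the side of the tables for $\Phi_n$. For $0\le r\le t$, an \emph{$r$-state} is a solution $w$ of $\Phi_n$ together with $r$ simple tables, such that the set $Z$ of cells of $w$ covered by none of them satisfies
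\[
|Z|\le\Bigl(1-\frac1{8n}\Bigr)^rK^2 .
\]
On input $1^N$, the machine does the following.
\begin{enumerate}
\item Write $N=2^{(c+1)n}+r$ with $0\le r<8n^2$, and reject if this is impossible. (For large $n$ there is at most one such representation.)
\item Guess an $r$-state and verify it. Reject if its set $Z$ is empty.
\item Guess a folding of $Z$ and verify it.
\item Accept and output $Y_N$.
\end{enumerate}
A path on which a verification fails rejects. Since $K^2\le2^n\le N$, all the guessed objects have size $\poly(N)$ and can be verified directly in time $\poly(N)$.

Fix a large $n$ for which $\Phi_n$ is patchwork-free. A $0$-state exists, because $\Phi_n$ has a solution. In every state the set $Z$ is non-empty, because no solution is a patchwork. In particular there is no $t$-state, as it would have $|Z|\le e^{-n}2^n<1$. Let $r<t$ be the largest number for which an $r$-state exists, and let $N=2^{(c+1)n}+r$.

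By Claim~\ref{clm:fold}, the machine has an accepting path on $1^N$. Suppose that some accepting path outputs a matrix that is not $(\delta N^2,\rho)$-rigid. Adding the table from Claim~\ref{clm:round} to the $r$-state guessed on that path gives an $(r+1)$-state, which contradicts the choice of $r$. So every output on $1^N$ is $(\delta N^2,\rho)$-rigid.

This gives one value of $N$ for each of infinitely many $n$. Finally, $n\le\log N\le(c+2)n$, so by~\eqref{eq:params} we have $\log\rho=\Omega(n/\log n)=\Omega(\log N/\log\log N)$.
\end{proof}

The remaining sections supply the hypothesis of the lemma.

\begin{theorem}\label{thm:free}
There are an integer $c\ge1$ and a polynomial-time algorithm that maps $1^n$ to a hypercube CSP $\Phi_n$ of even dimension at most $n$ and size at most $n^c$, such that $\Phi_n$ is patchwork-free for infinitely many $n$.
\end{theorem}

\begin{corollary}
Theorem~\ref{thm:main} holds.
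\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:rigid} to the CSPs of Theorem~\ref{thm:free}.
\end{proof}

\section{Evaluating a formula on a simple table}\label{sec:eval}

In this section we evaluate a 3CNF formula at every cell of a simple table. The method is that of Chan and Williams~\cite{CW16}, with a truncated product in place of their modulus-amplifying polynomials. Time is counted in bit operations on a random-access machine.

\begin{lemma}\label{lem:eval}
There is an absolute constant $c_0$ such that the following holds for every $c$, once $n$ is large enough in terms of $c$. Let $A$ be a simple table of side $K$, where $2^{n/3}\le K\le2^{n/2}$, and of word length at most $2n^c$. Let $\psi$ be a 3CNF formula with at most $n^c$ clauses. Given $A$ in factored form and $\psi$, one can compute $\psi(A(v))$ for all cells $v$ in total time $K^2n^{c_0}$.
\end{lemma}

It matters that $c_0$ does not depend on $c$. It comes only from the following theorem.

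\begin{theorem}[{\cite{Cop82}; see \cite[Lemma 2.3 and the appendix]{Wil14}}]\label{thm:cop}
For a prime $p\le2K$ and $D\le K^{0.1}$, the product of a $K\times D$ matrix and a $D\times K$ matrix over $\F_p$ can be computed in time $K^2\cdot\poly(\log K)$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:eval}]
Let $S(i,j)$ be the number of clauses of $\psi$ that $A(i,j)$ violates. Since $0\le S(i,j)\le n^c<2^k$, it suffices to compute the matrix $2^{3k}S$ modulo $2^{4k}$.

Each clause $u$ reads three layers of $A$. So the indicator that $u$ is violated at $(i,j)$ has the form $f_u(M_{u,1}(i,j),\dots,M_{u,3k}(i,j))$, where $f_u$ is a Boolean function and the $M_{u,l}$ are given matrices of rank at most $\rho$. The Fourier coefficients $\alpha_{u,T}$ of $2^{3k}f_u$ are integers, and can be computed in time $2^{O(k)}=\poly(n)$. We have
\[
2^{3k}S(i,j)=\sum_u\sum_{T\subseteq[3k]}\alpha_{u,T}\,(-1)^{\sum_{l\in T}M_{u,l}(i,j)} .
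\]
Fix $u$ and $T$. By concatenating the factorizations and padding with zeros, we can write the exponent modulo $2$ as $\langle x,y\rangle$, where $x\in\bool^{3k\rho}$ depends only on $i$ and $y\in\bool^{3k\rho}$ depends only on $j$. Over the integers,
\[
(-1)^{\langle x,y\rangle}=\prod_{b=1}^{3k\rho}(1-2x_by_b)\;\equiv\sum_{\substack{U\subseteq[3k\rho]\\|U|<4k}}(-2)^{|U|}\prod_{b\in U}x_b\prod_{b\in U}y_b\pmod{2^{4k}} .
\]
Each term is a function of $i$ times a function of $j$. Therefore $2^{3k}S\equiv PQ\pmod{2^{4k}}$ for a $K\times D$ matrix $P$ and a $D\times K$ matrix $Q$ with entries in $\{0,\dots,2^{4k}-1\}$, where $D$ is the number of triples $(u,T,U)$. By~\eqref{eq:params},
\[
D\;\le\; n^c\,2^{3k}\,(3k\rho+1)^{4k}\;\le\;\rho^{4k}\,2^{O(\log^2n)}\;\le\;2^{n/40+O(\log^2n)}\;\le\; K^{0.1}.
\]

The entries of the integer matrix $PQ$ are less than $D\cdot2^{8k}\le K$. So we may compute it over $\F_p$ for a prime $p$ with $K<p\le2K$. Writing down $P$ and $Q$, and finding $p$ by trial division, take time $K^{1.5}\poly(n)$, which is at most $K^2$ for large $n$. Theorem~\ref{thm:cop} then gives $PQ$ in time $K^2\poly(\log K)$, for a polynomial that does not depend on $c$.
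\end{proof}

\section{A hypercube CSP for $\NTIME(2^n)$}\label{sec:csp}

Next we lay out a computation on the hypercube. The reduction needs no gap: on a no-instance, it is enough that every table violates one constraint.

\begin{lemma}\label{lem:csp}
Let $L\in\NTIME(2^n)$ be unary and let $C$ be a positive integer. There is a polynomial-time algorithm that maps $1^n$ to a hypercube CSP $\Phi_n$ of dimension $2\kappa$, where $\kappa=\lfloor(n-C\lceil\log n\rceil)/2\rfloor$, such that $\Phi_n$ has a solution if and only if $1^n\in L$.
\end{lemma}

A \emph{switch in direction $s$} is a permutation of $\bool^d$ that swaps the endpoints of some of the edges $\{v,v\oplus e_s\}$ and fixes all other vertices.

\begin{fact}[\cite{Ben65}]\label{fact:benes}
Every permutation of $\bool^d$ is a composition of $2d-1$ switches, in directions $1,2,\dots,d,\dots,2,1$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:csp}]
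Take a machine for $L$ that idles once it accepts. For a suitable $d=n+O(1)$ with $d\ge n$, we have $1^n\in L$ if and only if the machine has an accepting run of exactly $2^d$ steps. The \emph{record} of a step consists of its time, its head positions, and the transition taken, including the symbols read and written. A record has $O(n)$ bits. A list of $2^d$ records describes an accepting run exactly when the following hold.
\begin{enumerate}
\item[(i)] The first record has time $1$, the start state and the initial head positions. Each later record has the time, state and head positions dictated by its predecessor. The last record ends in the accepting state.
\item[(ii)] For each tape, the list can be rearranged so that the pairs (head position on this tape, time) increase lexicographically, and so that the following holds on this tape. A record with the same position as its predecessor reads the symbol that the predecessor wrote. Any other record reads the initial content of its position.
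\end{enumerate}

\paragraph{Placing the lists on the cube.}
We place every list along the reflected Gray code. This is a Hamiltonian path of $\bool^d$ on which the position of a vertex can be computed in time $\poly(d)$. The word at a vertex contains a $d$-bit name, its record in the original list, and, for each tape, its record after each of $2d-1$ switches. We impose three kinds of requirements.
\begin{itemize}
\item The names at the ends of an edge in direction $s$ differ exactly in bit $s$. This forces the name of $v$ to be $v\oplus v_0$ for a fixed $v_0$. Translating the cube preserves solutions, so we may assume that each vertex is named by itself.
\item For each tape and each of its switches, and for every edge in the direction of that switch, the two records on the edge after the switch are the two records before it, possibly swapped. By Fact~\ref{fact:benes}, the final lists that can arise in this way are exactly the rearrangements of the original list.
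\item The original list satisfies (i), and the final list of each tape is a rearrangement as required by (ii). These conditions concern only the ends and the edges of the path, which can be recognized from the names.
\end{itemize}
Together, the requirements say that $G_s(w(v),w(v\oplus e_s))=1$ for all $v$ and $s$, where $G_1,\dots,G_d$ are circuits of fan-in two that can be constructed in time $\poly(n)$. For each $s$, append to the word at $v$ the values of the gates of $G_s$ on this input. Let $\psi_s$ be the 3CNF formula saying that every gate is computed correctly and that the output is $1$. This is a hypercube CSP of dimension $d$ that has a solution if and only if $1^n\in L$.

\paragraph{Lowering the dimension.}
Let the new word at $v\in\bool^{2\kappa}$ be the concatenation of the old words at $(v,z)$, over all $z\in\bool^{d-2\kappa}$. There are $O(n^C)$ values of $z$. For $s\le2\kappa$, the new $\psi_s$ is the conjunction of one copy of the old $\psi_s$ for each $z$. The old constraints in directions $s>2\kappa$ each involve a single new word, and we add them to the new $\psi_1$ as conditions on its first argument. Solutions of the old and the new CSP correspond to each other, and the construction takes time $\poly(n)$.
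\end{proof}

\section{Obtaining the patchwork-free CSPs}\label{sec:final}

We use the hierarchy theorem in the following form, together with a standard simulation.

\begin{theorem}[\cite{Zak83}]\label{thm:zak}
Some unary language lies in $\NTIME(2^n)$ but not in $\NTIME(2^n/n)$.
\end{theorem}

\begin{fact}[\cite{GS89}]\label{fact:gs}
There is an absolute constant $c_1$ such that a non-deterministic random-access computation with $T\le2^{O(n)}$ bit operations and $O(n)$-bit addresses can be simulated by a non-deterministic multitape Turing machine in time $O(Tn^{c_1})$.\footnote{The Turing machine guesses the result of every read and keeps a log of all memory accesses. At the end it merge-sorts the log by address and time, and checks its guesses in one pass.}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Take $c_0$ and $c_1$ to be integers with $c_0\ge2$, and set $C=c_0+c_1+6$. Let $L$ be the language of Theorem~\ref{thm:zak}, and let $\Phi_n=(\psi_1,\dots,\psi_{2\kappa})$ be the CSP that Lemma~\ref{lem:csp} gives for $L$ and $C$. Only now choose $c$, so that $\Phi_n$ has size at most $n^c$. This fixes the parameters~\eqref{eq:params}. For large $n$, the side $K=2^\kappa$ satisfies $K\ge2^{n/3}$ and $K^2\le2^n/n^C$.

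Suppose that only finitely many $\Phi_n$ are patchwork-free. Then for all large $n$, we have $1^n\in L$ if and only if $\Phi_n$ has a patchwork solution. The following non-deterministic algorithm tests for such a solution.
\begin{enumerate}
\item Guess simple tables $A_1,\dots,A_t$ in factored form, and guess an index $\pi(v)\in[t]$ for every cell $v$.
\item For each $s\in[2\kappa]$ and each pair $r,r'\in[t]$:
\begin{enumerate}
\item Use Lemma~\ref{lem:eval} to evaluate $\psi_s$ at every cell of the table $v\mapsto\bigl(A_r(v),\,A_{r'}(v\oplus e_s)\bigr)$.
\item Reject if the value is $0$ at some cell $v$ with $\pi(v)=r$ and $\pi(v\oplus e_s)=r'$.
\end{enumerate}
\item Accept.
\end{enumerate}

\paragraph{Correctness.}
The map $v\mapsto v\oplus e_s$ permutes either the rows or the columns. So the table in Step~2(a) is simple, and we get its factored form by permuting rows or columns of the guessed factors. A path accepts exactly when the table $w(v)=A_{\pi(v)}(v)$ satisfies every constraint of $\Phi_n$. The tables $w$ of this form are exactly the patchworks.

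\paragraph{Running time.}
The guessed factors have $K\rho\cdot\poly(n)$ bits in total. As $\rho=2^{o(n)}$, guessing or permuting them takes time at most $K^2$. Guessing $\pi$ takes time $O(K^2n^2)$, and so does each execution of Step~2(b). Step~2 has at most $nt^2=64n^5$ iterations, so the total time is $O(K^2n^{c_0+5})$. By Fact~\ref{fact:gs}, a Turing machine can run the algorithm in time
\[
O\bigl(K^2n^{c_0+c_1+5}\bigr)=O\bigl(K^2n^{C-1}\bigr)=O(2^n/n).
\]
After building in the answers for finitely many $n$, we get $L\in\NTIME(2^n/n)$. This contradicts the choice of $L$.
\end{proof}

\end{document}
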